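\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\newcommand{\NN}{\mathbb N}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\PR}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\er}{\mathrm e}
\newcommand{\cC}{\mathcal C}
\newcommand{\cS}{\mathcal S}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\hh}{\mathbf h}
\newcommand{\ee}{\mathbf e}
\newcommand{\zero}{\mathbf 0}
\newcommand{\one}{\mathbf 1}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\title{Small Cycles of Random Permutations:\\ a Short Proof of the Poisson Approximation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The numbers of cycles of lengths $1,\dots,k$ in a random permutation of $n$ letters are, jointly, within total variation distance $2^q/q!$ of independent Poisson variables, where $q=\lfloor n/k\rfloor$. We prove this in about a page, using one counting identity and one summation by parts. The bound contains the Poisson approximation theorem of Ford's \emph{Cycle type of random permutations: a toolkit}, and attains the stronger rate of Arratia and Tavar\'e.
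\end{abstract}

\section{Introduction}

Many questions about random permutations, such as those on fixed sets and on invariable generation of the symmetric group, are treated by replacing the numbers of short cycles with independent random variables. Ford's toolkit \cite{Ford} surveys these applications and is organized around this \emph{Poisson model}. That paper has many theorems and labels none of them as the main one. We take its main theorem to be Theorem 1.19, which bounds the error in the model, and our purpose is to give a simpler proof of it.

Choose $\sigma$ uniformly from the symmetric group $\cS_n$, and let $C_j(\sigma)$ count its cycles of length $j$. Let $Z_1,Z_2,\dots$ be independent Poisson variables with $\E Z_j=1/j$. The vectors to be compared are
\[
\cC_k=(C_1(\sigma),\dots,C_k(\sigma)),\qquad \cZ_k=(Z_1,\dots,Z_k),
\]
and their total variation distance is
\[
d_{TV}(\cC_k,\cZ_k)=\sup_{A\subseteq\ZZ^k}\big|\PR_n(\cC_k\in A)-\PR(\cZ_k\in A)\big|.
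\]
The main result is Theorem \ref{thm:main}. The three theorems stated after it are by-products and play no part in its proof.

\subsection{Notational conventions}
The symbols $\PR_n$ and $\E_n$ refer to the uniform measure on $\cS_n$, where $\cS_0$ consists of the empty permutation. We write $[n]=\{1,\dots,n\}$, $H(I)=\sum_{j\in I}1/j$ and $H_n=H([n])$, so that $\er^{H_n}\le\er n$. The indicator of a statement $S$ is $\one(S)$. Implied constants are absolute. Throughout,
\[
u=n/k,\qquad q=\lfloor n/k\rfloor .
\]

\subsection{Poisson approximation of small cycle lengths}

\begin{thm}\label{thm:main}
For all $1\le k\le n$,
\[
d_{TV}(\cC_k,\cZ_k)\le\frac{2^q}{q!}.
\]
\end{thm}

Since $q!\ge(q/\er)^q$ and $u-1<q\le u$, it follows that
\begin{equation}\label{eq:AT}
d_{TV}(\cC_k,\cZ_k)\le\er^{-u\log u+O(u)}.
\end{equation}
Theorem 1.19 of \cite{Ford} asserts the bound $\er^{-u\log u+u\log\log\log u+O(u)}$ for $u\ge20$, and the trivial bound $1$ for smaller $u$. As $\log\log\log 20>0$, it is contained in \eqref{eq:AT}.

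The estimate \eqref{eq:AT} is due to Arratia and Tavar\'e \cite[Theorem 2]{AT}. Manstavi\v cius and Petuchovas \cite{MP} obtained finer results by complex analysis. Ford gave up a little precision in return for a much shorter proof. His is the simplest earlier proof known to us; see also Gorodetsky's recent account of the history \cite[Section 1]{Gor}. It computes joint binomial moments and inserts them into the Brun--Hooley sieve, with suitably chosen blocks and truncation levels, to count permutations without small cycles. It then writes $d_{TV}$ in terms of these counts and estimates the resulting sum by exponential tilting.

The proof below needs none of these steps and has no parameters to choose. We fix $k$ and compare the laws of $\cC_k$ for different $n$ \emph{with each other}. Removing a cycle shows that the $n$-th law is the average of all the earlier ones, except that $k$ of the $n$ terms are translated. Summation by parts then shows that the diameter $\Delta_n$ of the set of laws with index at least $n$ satisfies
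\[
\Delta_n\le\frac{2k}{n+1}\,\Delta_{n-k}.
\]
Iteration gives $2^q/q!$, and the Poisson distribution enters only when the limit is identified. For $k=1$ this inequality yields the classical bound $2^n/(n+1)!$ for fixed points, which has the right order (see \cite[Section 1]{DM}). So the constant $2$ in Theorem \ref{thm:main} cannot be lowered.

The individual devices are old. Removal of a cycle is standard, and appears in \cite{Ford} in the proofs of Lemma 4.1 and Theorem 1.17. Differencing a recurrence that involves all earlier terms is familiar from the analysis of Quicksort. The gain of a factor of order $1/u$ at each step parallels the classical proof that Buchstab's function converges rapidly \cite[Ch.~III.6]{Ten}. The limit is recognized by the characterization of the Poisson law that underlies the Chen--Stein method \cite{Chen}. What we have not seen elsewhere is the inequality for $\Delta_n$, which applies this reasoning to the total variation distance itself.

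Theorem \ref{thm:main} is proved in Section \ref{sec:poisson}, from the identity in Section \ref{sec:prelim}.

\subsection{Permutations without small cycles}

Applied to the single event $\cC_k=\zero$, the same argument gives a small relative error.

\begin{thm}\label{thm:nosmall}
For all $1\le k\le n$,
\[
\big|\PR_n(\cC_k=\zero)-\er^{-H_k}\big|\le\frac1{(k+1)\,q!}\le\er^{-H_k}\cdot\frac{\er}{q!}.
\]
\end{thm}

This contains \cite[Theorem 1.15]{Ford}, the sieve estimate on which Ford's proof rests. Sharper estimates, due to Manstavi\v cius, Petuchovas and Weingartner, are surveyed in \cite{Pet}. The proof is in Section \ref{sec:nosmall}.

\subsection{Permutations without large cycles}

Let $\nu(n,k)$ be the proportion of $\sigma\in\cS_n$ with no cycle longer than $k$. This quantity determines the distance up to a factor $\er^{O(u)}$.

\begin{thm}\label{thm:nolarge}
For all $1\le k\le n$,
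\[
\frac u\er\,\nu(n,k)\le d_{TV}(\cC_k,\cZ_k)\le\er^{2u}\,\nu(n,k).
\]
\end{thm}

The connection between these two quantities is known, and has been studied by the saddle-point method \cite{MP,Pet}. We give the short deduction in Section \ref{sec:nolarge} to show how little the recurrence loses.

\subsection{Local limit theorems}

The identity of Section \ref{sec:prelim} also gives the general local bound of the toolkit.

\begin{thm}[Ford {\cite[Theorem 1.5]{Ford}}]\label{thm:local}
Let $I_1,\dots,I_r\subseteq[n]$ be nonempty and pairwise disjoint, let $I_0$ be the complement of their union in $[n]$, and let $m_1,\dots,m_r\ge0$ be integers. The probability that, for each $t\in[r]$, exactly $m_t$ cycles of $\sigma$ have length in $I_t$ is at most
\[
\frac{\er^{H_n}}n\bigg(\one(I_0\ne\emptyset)+\sum_{t=1}^r\frac{m_t}{H(I_t)}\bigg)\prod_{t=1}^r\er^{-H(I_t)}\frac{H(I_t)^{m_t}}{m_t!}.
\]
\end{thm}

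The proof, in Section \ref{sec:local}, is a condensed form of Ford's, and we claim no new idea there.

\section{Preliminaries}\label{sec:prelim}

Fix $k\ge1$. For $n\ge0$ and $A\subseteq\ZZ^k$ put
\[
\mu_n(A)=\PR_n(\cC_k\in A),
\]
and write $\mu_n(\hh)$ for $\mu_n(\{\hh\})$. Let $\ee_1,\dots,\ee_k$ be the standard basis of $\ZZ^k$, and put $\ee_j=\zero$ for $j>k$. Thus a cycle of length $j$ contributes $\ee_j$ to $\cC_k$.

\begin{lem}[Removing a cycle]\label{lem:remove}
For $1\le j\le n$ and $A\subseteq\ZZ^k$,
\[
\E_n\big[\,jC_j(\sigma)\,\one(\cC_k\in A)\big]=\mu_{n-j}(A-\ee_j).
\]
\end{lem}

\begin{proof}
Count the permutations with $\cC_k\in A$ and one marked cycle of length $j$. The marked cycle can be chosen in $n!/(j\,(n-j)!)$ ways, and the permutation of the other points in $(n-j)!\,\mu_{n-j}(A-\ee_j)$ ways. Multiply the total by $j/n!$.
\end{proof}

We use the lemma in two ways. Summing over $j$, and noting that $\sum_j jC_j(\sigma)=n$, we get
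\begin{equation}\label{eq:rec}
n\mu_n(A)=\sum_{j=1}^n\mu_{n-j}(A-\ee_j).
\end{equation}
Taking $A=\{\hh\}$ instead, we get
\begin{equation}\label{eq:point}
jh_j\,\mu_n(\hh)=\mu_{n-j}(\hh-\ee_j)\qquad(1\le j\le\min(k,n)).
\end{equation}

\section{Poisson approximation of small cycle lengths}\label{sec:poisson}

For $n\ge0$ define
\[
\Delta_n(A)=\sup_{a,b\ge n}|\mu_b(A)-\mu_a(A)|,\qquad \Delta_n=\sup_{A\subseteq\ZZ^k}\Delta_n(A).
\]
Both quantities lie in $[0,1]$ and are non-increasing in $n$.

\begin{lem}\label{lem:contract}
For $n\ge k$ and $A\subseteq\ZZ^k$,
\begin{equation}\label{eq:contract}
\Delta_n(A)\le\frac1{n+1}\sum_{j=1}^k\big(\Delta_{n-j}(A-\ee_j)+\Delta_{n-j}(A)\big).
\end{equation}
\end{lem}

\begin{proof}
Since $\ee_j=\zero$ for $j>k$, identity \eqref{eq:rec} says that for $m\ge k$,
\[
m\mu_m(A)=\sum_{i=0}^{m-1}\mu_i(A)+R_m,\qquad
R_m:=\sum_{j=1}^k\big(\mu_{m-j}(A-\ee_j)-\mu_{m-j}(A)\big).
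\]
Subtracting two consecutive instances gives
\[
m\big(\mu_m(A)-\mu_{m-1}(A)\big)=R_m-R_{m-1}\qquad(m>k).
\]
Let $n\le a<b$. Summation by parts yields
\[
\mu_b(A)-\mu_a(A)=\sum_{m=a+1}^b\frac{R_m-R_{m-1}}m
=\frac{R_b-R_a}b+\sum_{m=a+1}^{b-1}\Big(\frac1m-\frac1{m+1}\Big)(R_m-R_a).
\]
The coefficients on the right are positive and add up to $1/(a+1)\le1/(n+1)$. Since $m,a\ge n$, the definition of $R_m$ shows that each $|R_m-R_a|$, $a<m\le b$, is at most the sum over $j$ in \eqref{eq:contract}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Lemma \ref{lem:contract}, $\Delta_n\le\frac{2k}{n+1}\Delta_{n-k}$ for $n\ge k$. In particular $\Delta_{ik}\le\frac2i\Delta_{(i-1)k}$ for all $i\ge1$, so
\[
\Delta_n\le\Delta_{qk}\le\frac{2^q}{q!}.
\]
This tends to $0$ as $n\to\infty$, and $\sum_\hh|\mu_b(\hh)-\mu_a(\hh)|\le2\Delta_n$ for $a,b\ge n$. Hence $\mu_n$ converges in $\ell^1$ to a probability distribution $\mu$ on $\NN_0^k$, and
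\[
|\mu_n(A)-\mu(A)|\le\Delta_n\le\frac{2^q}{q!}\qquad\text{for all }n\text{ and }A.
\]
Letting $n\to\infty$ in \eqref{eq:point} gives $jh_j\,\mu(\hh)=\mu(\hh-\ee_j)$ for $1\le j\le k$. By induction on $h_1+\dots+h_k$,
\[
\mu(\hh)=\mu(\zero)\prod_{j=1}^k\frac{(1/j)^{h_j}}{h_j!}\qquad(\hh\in\NN_0^k).
\]
The total mass is $1$, so $\mu(\zero)=\er^{-H_k}$ and $\mu$ is the law of $\cZ_k$.
\end{proof}

\section{Permutations without small cycles}\label{sec:nosmall}

\begin{proof}[Proof of Theorem \ref{thm:nosmall}]
Take $A=\{\zero\}$, so that $\mu_m(A-\ee_j)=0$ for all $m\ge0$ and $j\le k$. We first check that $\mu_m(A)\le1/(k+1)$ for $m\ge1$. For $1\le m\le k$ this probability is $0$. For $m>k$, \eqref{eq:rec} and induction give
\[
m\mu_m(A)=\sum_{i=0}^{m-k-1}\mu_i(A)\le1+\frac{m-k-1}{k+1}=\frac m{k+1}.
\]
Thus $\Delta_k(A)\le1/(k+1)$. The terms $\Delta_{n-j}(A-\ee_j)$ in \eqref{eq:contract} vanish, so $\Delta_{ik}(A)\le\frac1i\Delta_{(i-1)k}(A)$. Using this for $2\le i\le q$, and recalling that $\mu(A)=\er^{-H_k}$, we obtain
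\[
|\mu_n(A)-\er^{-H_k}|\le\Delta_{qk}(A)\le\frac1{(k+1)\,q!}.
\]
The second inequality of the theorem follows from $\er^{H_k}\le\er k$.
\end{proof}

\section{Permutations without large cycles}\label{sec:nolarge}

Write $T(\hh)=h_1+2h_2+\dots+kh_k$. Iterating \eqref{eq:point} down to $\mu_0(\zero)=1$ gives Cauchy's classical formula
\begin{equation}\label{eq:cauchy}
\mu_{T(\hh)}(\hh)=\prod_{j=1}^k\frac{(1/j)^{h_j}}{h_j!}=\er^{H_k}\,\PR(\cZ_k=\hh)\qquad(\hh\in\NN_0^k).
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:nolarge}]
Put $\nu_n=\nu(n,k)=\mu_n(\{T=n\})$, which equals $1$ for $0\le n\le k$. By \eqref{eq:rec} with $A=\{T=n\}$,
\begin{equation}\label{eq:nu}
n\nu_n=\sum_{j=1}^k\nu_{n-j}\qquad(n\ge k).
\end{equation}
Differencing gives $n(\nu_n-\nu_{n-1})=-\nu_{n-k-1}$ for $n>k$, so $\nu_n$ is non-increasing.

For the upper bound it suffices to prove $\Delta_n\le\er^{2n/k}\nu_n$, which is clear for $0\le n\le k$. Let $n>k$ and argue by induction. The sequences $\er^{-2j/k}$ and $\nu_{n-j}$, $1\le j\le k$, are oppositely ordered. Hence Lemma \ref{lem:contract}, Chebyshev's sum inequality and \eqref{eq:nu} give
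\[
\Delta_n\le\frac{2\er^{2n/k}}n\sum_{j=1}^k\er^{-2j/k}\nu_{n-j}
\le\er^{2n/k}\nu_n\cdot\frac2k\sum_{j=1}^k\er^{-2j/k}
\le\er^{2n/k}\nu_n\int_0^12\er^{-2t}\,dt\le\er^{2n/k}\nu_n .
\]

For the lower bound, let $B=\{\hh:n-k\le T(\hh)\le n-1\}$. The number of points on cycles longer than $k$ cannot lie in $[k]$, so $\mu_n(B)=0$. On the other hand, by \eqref{eq:cauchy} and \eqref{eq:nu},
\[
\PR(\cZ_k\in B)=\er^{-H_k}\sum_{j=1}^k\nu_{n-j}=\er^{-H_k}n\nu_n\ge\frac u\er\,\nu_n.\qedhere
\]
\end{proof}

\section{Local limit theorems}\label{sec:local}

\begin{proof}[Proof of Theorem \ref{thm:local}]
Take $k=n$. For $i<n$ the law $\mu_i$ is supported on $\{T=i\}$, so \eqref{eq:cauchy} gives $\sum_{i=0}^{n-1}\mu_i(B)\le\er^{H_n}\PR(\cZ_n\in B)$ for every $B\subseteq\ZZ^n$. Let
\[
A=\Big\{\hh\in\ZZ^n:\sum_{j\in I_t}h_j=m_t\ \ (1\le t\le r)\Big\}.
\]
The set $A-\ee_j$ depends only on the index $t\in\{0,\dots,r\}$ for which $j\in I_t$. Call it $A_t$; thus $A_0=A$ if $I_0\neq\emptyset$. By \eqref{eq:rec},
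\[
n\mu_n(A)=\sum_{t:\,I_t\ne\emptyset}\ \sum_{j\in I_t}\mu_{n-j}(A_t)\le\er^{H_n}\sum_{t:\,I_t\ne\emptyset}\PR(\cZ_n\in A_t).
\]
The sums $\sum_{j\in I_t}Z_j$ are independent Poisson variables with means $H(I_t)$. Therefore $\PR(\cZ_n\in A)$ is the product in the statement, and $\PR(\cZ_n\in A_t)=\frac{m_t}{H(I_t)}\PR(\cZ_n\in A)$ for $1\le t\le r$.
\end{proof}

\end{document}
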